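# Second order optimality for the number of ε-misses: the best among all estimator sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_\varepsilon$ be the number of sample sizes at which an estimator sequence is at least $\varepsilon$ from its target. Hjort and Fenstad compared certain first order equivalent estimators through limits of expected differences between their $Q_\varepsilon$'s. We determine what *arbitrary* estimator sequences can achieve under this criterion, with risks averaged over smooth priors. The setting is a smooth parametric model of any dimension, discrete or continuous, with nuisance parameters allowed. We obtain a general deficiency formula, the exact Bayes and minimax bounds, and a characterisation of all attainable risk functions. Bias-adjusted maximum likelihood estimators form an essentially complete class, with no regularity required of their competitors. For a scalar parameter the best rule is, to order $1/n$, two thirds of the posterior mode plus one third of the posterior mean. Knowing $\varepsilon$ saves a further, explicit number of misses. The denominator $n-\frac13$ for a normal variance is shown to be minimax and admissible among all sequences. So is the rule that adds $2/(k+2)$ to each of $k+1$ multinomial counts. The method also gives a complete class theorem for fixed sample size risks, to order $1/n$, without Cramér's condition or expansions for the competing estimator.

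**Key words:** *admissibility, asymptotic relative deficiency, complete class, minimax estimation, posterior skewness, second order optimality, the number of ε-misses*

## 1. Introduction

Let $X_1,X_2,\ldots$ be i.i.d. with density $f(x,\theta)$, and let $T=\{T_n\}$ be a sequence of estimators of $\psi(\theta)\in\mathbb R^k$. Given a discrepancy $D(a,\theta)$, such as $a-\psi(\theta)$ or $a/\psi(\theta)-1$, the number of $\varepsilon$-misses is
$$Q_\varepsilon(T)=\sum_{n\ge1}I\{|D(T_n,\theta)|\ge\varepsilon\}.\tag{1.1}$$
Hjort and Fenstad (1992) found the limit distribution of $\varepsilon^2Q_\varepsilon$. It cannot separate the usual efficient estimators; see also Grønneberg and Hjort (2011). Hjort and Fenstad (1995), hereafter HF, therefore introduced the asymptotic relative deficiency, the limit of $\mathrm E\{Q_\varepsilon(T)-Q_\varepsilon(T')\}$. They computed and minimised it within small families of estimators of means, variances and squared means.

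The question behind these calculations is which estimator makes the fewest misses when its form is not prescribed. HF pose it in their Section 5, in terms of prior-averaged risk. They solve it for a normal mean with a normal prior, and point out that posterior skewness must enter in general. Our purpose is to answer it for all smooth parametric models.

Let $\hat\psi_n=\psi(\hat\theta_n)$ be the maximum likelihood (ML) estimator. For a smooth prior $\pi$, put
$$d_\varepsilon(\pi,T)=\int\mathrm E_\theta\{Q_\varepsilon(T)-Q_\varepsilon(\hat\psi)\}\,\pi(\theta)\,d\theta.\tag{1.2}$$
Some averaging is needed in any bound that covers all estimators, since a constant estimator never misses at one parameter value. Section 2 gives a posterior expansion, with a lower bound valid for every value of the estimate. Section 3 contains the main results. They involve an explicit quantity $\Lambda(\pi)$ and an explicit function $\Gamma\ge0$, for which
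$$\min_T\,\limsup_{\varepsilon\to0}d_\varepsilon(\pi,T)=-\Lambda(\pi),\qquad \lim_{\varepsilon\to0}\Big(\inf_Td_\varepsilon(\pi,T)\Big)=-\Lambda(\pi)-\int\pi\Gamma.\tag{1.3}$$
Thus $\Gamma$ is the price of having to choose the estimator before the tolerance. Moreover, any sequence with finite deficiency is matched or beaten, *for all priors simultaneously*, by one of the form $\hat\psi_n+b_n(\hat\theta_n)/n$.

The two problems in (1.3) differ, so minimising posterior risk term by term cannot give the first bound. We reach it by averaging over $\log\varepsilon$. The identity
$$\int_0^\infty\big(I\{x\ge\varepsilon\}-I\{y\ge\varepsilon\}\big)\,\frac{d\varepsilon}\varepsilon=\log\frac xy$$
shows that this turns the miss count into a logarithmic loss. Applications are in Section 4, and Section 5 treats risks at a fixed sample size.

Higher order optimality has a long history for other criteria, including Rao (1962), Hodges and Lehmann (1970) and Efron (1975). Pfanzagl and Wefelmeyer (1978) and Ghosh, Sinha and Wieand (1980) proved that bias-adjusted ML estimators are best among competitors having stochastic or Edgeworth expansions. Hirukawa, Taniguchi and Hallin (2026) give a second order convolution theorem for regular estimators. Our complete class theorems are in averaged form, but need no such assumptions, and they cover lattice models.

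Several ideas used below are borrowed. The Bayesian route to higher order comparisons is that of Ghosh, Sinha and Joshi (1982) and Bickel, Götze and van Zwet (1985). Levit (1980, 1985) linked second order minimaxity and admissibility to elliptic operators, for fixed sample size risks; see also Brown (1971), Ghosh and Sinha (1981) and Hartigan (2012). Extracting subsequential limits from arbitrary estimators is in the spirit of Le Cam's almost everywhere convolution theorem (van der Vaart, 1998, Section 8.6).

## 2. General results for posterior miss probabilities

Let $\Theta\subset\mathbb R^p$ be open and let $\ell_n$ be the log-likelihood. We assume the following.

**(A)** The model is identifiable, $f>0$, and $\log f$ is $C^4$ in $\theta$. For each compact $K$, the differences $\log f(x,\theta')-\log f(x,\theta'')$ and the derivatives of orders one to four are bounded on $K$ by a function $M(x)$ with $\sup_{\theta\in K}\mathrm E_\theta M^r<\infty$ for all $r$. The matrix $J=-\mathrm E_\theta\nabla^2\log f$ is positive definite. We write $L=\mathrm E_\theta\nabla^3\log f$.

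**(B)** For each $r>0$, the estimator $\hat\theta_n$ is a root of the likelihood equation within distance $r$ of $\theta$ with probability $1-O(n^{-2})$, uniformly on compact sets.

**(C)** The map $\psi$ is smooth, and its Jacobian $\dot\psi$ has rank $k$. The measurable map $D:\mathbb R^k\times\Theta\to\mathbb R^k$ vanishes on the set $a=\psi(\theta)$ and is smooth near it. For $\theta$ in a compact $K$ we have $|D(a,\theta)|\ge c_K\min(|a-\psi(\theta)|,1)$.

These hold for ML estimation in regular exponential families, with absolute, relative or Mahalanobis error. Competing estimators are only required to be measurable, and may be randomised.

A *test function* is a nonnegative $\pi\in C_c^2(\Theta)$ such that $|\nabla\pi|+|\nabla^2\pi|\le C_\eta\pi^{1-\eta}$ for every $\eta\in(0,1)$. A *test prior* is one that integrates to one. Sums and products of test functions are test functions, as are their products with positive $C^2$ functions. If $0\le\zeta\le1$ is a smooth cutoff, then $\exp(1-1/\zeta)$ is a test function. Hence test priors can be placed in any open set, and they span a space containing $C_c^\infty(\Theta)$.

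We now define the coefficients of the theory at a point $\theta$. Put $S=\dot\psi J^{-1}$, $\Sigma=S\dot\psi'$ and $V=S'\Sigma^{-1}$, so that $\dot\psi V=I$. By (C),
$$D(\psi(\theta)+t,\theta+z)=A(t-\dot\psi z)+q(t,z)+O(|t|^3+|z|^3),$$
with $A$ invertible and $q$ quadratic. Let
$$w=VA^{-1}q,\qquad P(t,z)=\tfrac16L[z,z,z]+\operatorname{div}_zw(t,z)-z'Jw(t,z).$$
Let $Z\sim N(0,J^{-1})$, with density $\phi$. Integration by parts gives $\mathrm EP(t,Z)=0$. For $u>0$ define
$$F_0(t)=\Pr\{|A(t-\dot\psi Z)|<u\},\qquad F_1(t)=\mathrm E\big[I\{|A(t-\dot\psi Z)|<u\}P(t,Z)\big],$$
$$H(u)=-\nabla^2F_0(0),\qquad h(u)=\nabla F_1(0),\qquad m(u)=H(u)^{-1}h(u),$$
and
$$G=\int_0^\infty H\,\frac{du}u,\qquad \bar m=G^{-1}\!\int_0^\infty h\,\frac{du}u,\qquad \Gamma=\int_0^\infty(m-\bar m)'H(m-\bar m)\,\frac{du}u.\tag{2.1}$$
Closed forms are given in Section 4.

Let $s_*^2$ be the largest eigenvalue of $A\Sigma A'$, and put $\gamma(u)=\min(u,1)^k\exp(-u^2/2s_*^2)$. Let $\mathcal C_u=\{x:|A\dot\psi x|<u\}$. Let $\mathcal C_u^*$ be $\mathcal C_u$ if $u\le1$ and its complement if $u>1$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

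**Lemma 1.** *Uniformly for $(\theta,J,L)$ in compact sets with $J$ positive definite, and for each $r$,*
$$\int_{\mathcal C_u^*}(1+|x|)^r\phi(x+Vt)\,dx\le Ce^{Cu}\gamma(u)\quad\text{for }|t|\le1,\tag{2.2}$$
$$F_0(0)-F_0(t)\ge ce^{-Cu}\gamma(u)\min(|t|^2,1)\quad\text{for all }t.\tag{2.3}$$
*The derivatives of $F_0$ and $F_1$ of orders one to three are bounded by $Ce^{Cu}\gamma(u)$ on $|t|\le1$, and $H(u)\ge ce^{-Cu}\gamma(u)I$.*

**Proof.** For $u\le1$, (2.2) is a volume bound. For $u>1$ it is a Gaussian tail bound, since $Y=A\dot\psi Z$ must have length at least $u-C$.

Substitute $z=x+Vt$ in $F_0$ and $F_1$. They become integrals over the fixed set $\mathcal C_u$, and their integrals over the whole space are 1 and 0. So (2.2) bounds their derivatives.

For (2.3), rotate so that $Y$ has independent coordinates, with densities $\varphi_i$. The probability $\Pr\{|Y-At|<u\}$ decreases in the absolute value of each coordinate of $At$. Keep only the largest coordinate, number $i$ say, and reduce it to size $\alpha=\min(1,|(At)_i|)$. With $\xi=(u^2-\sum_{j\ne i}Y_j^2)_+^{1/2}$, we get
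$$F_0(0)-F_0(t)\ge\mathrm E\int_0^\alpha\{\varphi_i(\xi-x)-\varphi_i(\xi+x)\}\,dx\ge c\alpha^2\,\mathrm E\,\xi\varphi_i(\xi).$$
For $u\le2$ the last expectation is at least $cu^k$. Let $u>2$. If $Y_i$ has the largest variance, restrict the other coordinates to the unit ball. Otherwise restrict a coordinate of largest variance to $(u-2,u-1)$, and the remaining ones to a ball of radius $\frac12$; then $1\le\xi^2\le4u$. In both cases the expectation is at least $ce^{-Cu}\gamma(u)$. This proves (2.3), and letting $t\to0$ gives the bound for $H$. □

It follows that the integrals in (2.1) converge and are continuous in $\theta$, that $G$ is positive definite, and that $|m(u)|\le Ce^{Cu}$.

Fix a test prior $\pi$, and let $K$ be a compact neighbourhood of its support. We write $\Pr_\pi$ and $\mathrm E_\pi$ when $\theta$ is drawn from $\pi$. The symbol $O^*(a_n)$ means $O(n^\eta a_n)$ for every $\eta>0$, and *negligible* means $O(n^{-r})$ for every $r$. Put
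$$J_n=-\nabla^2\ell_n(\hat\theta_n)/n,\qquad L_n=\nabla^3\ell_n(\hat\theta_n)/n,\qquad g_n=\nabla\log\pi(\hat\theta_n).$$
Let $\mathcal E_n$ be the event, determined by the data, that the following hold:

1. $\hat\theta_n$ is a root of the likelihood equation, and $\pi(\hat\theta_n)\ge n^{-3}$.
2. $J_n\ge cI$, and the derivatives of $\ell_n/n$ of orders one to four are bounded by $C$ on $K$.
3. $\ell_n(\theta')-\ell_n(\hat\theta_n)\le-cn|\theta'-\hat\theta_n|^2$ for all $\theta'\in K$.

We take $\mathcal E_n$ to be empty for small $n$.

**Lemma 2.** *For suitable $c$ and $C$, both $\Pr_\pi(\mathcal E_n^c)$ and $\Pr_\pi\{|\hat\theta_n-\theta|>n^{-1/3}\}$ are $O(n^{-2})$. On $\mathcal E_n$, the first two derivatives of $\log\pi$ are $O^*(1)$ within distance $n^{-1/3}$ of $\hat\theta_n$. Also $(J_n,L_n,g_n)\to(J,L,\nabla\log\pi)(\theta)$ in probability, and $\sup_n\mathrm E_\pi|g_n|^4I_{\mathcal E_n}<\infty$.*

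**Proof.** By the Marcinkiewicz–Zygmund inequality, an average of terms with bounded moments of all orders is within $n^{-2/5}$ of its mean, except with negligible probability. Apply this to the envelope in (A) and at the points of a finite net. Outside a negligible event, $\{\ell_n(\cdot)-\ell_n(\theta)\}/n$ and its first three derivatives are then within any fixed tolerance of their means, uniformly on $K$, and the fourth derivatives are bounded.

Thus $\nabla^2\ell_n\le-cnI$ on a fixed ball around $\theta$. By identifiability and continuity of the Kullback–Leibler divergence, $\ell_n\le\ell_n(\theta)-cn$ on the rest of $K$. By (B), with probability $1-O(n^{-2})$, $\hat\theta_n$ is the maximiser in the ball. This gives conditions 2 and 3, the convergence of $J_n$ and $L_n$, and $|\hat\theta_n-\theta|\le C|\nabla\ell_n(\theta)|/n\le n^{-1/3}$.

Each power $\pi^\eta$ is Lipschitz. Taking $\eta=1/20$ shows that $\pi$ changes by a factor $1+o(1)$ within distance $n^{-1/3}$ of any point where $\pi\ge n^{-3}$. Since $\Pr_\pi\{\pi(\theta)<2n^{-3}\}=O(n^{-3})$, condition 1 follows. The definition of a test function gives the $O^*(1)$ bounds.

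On $\mathcal E_n$, therefore, $g_n-\nabla\log\pi(\theta)=o(1)$, apart from an event of probability $O(n^{-2})$ on which $g_n=O^*(1)$. Finally, $\int\pi|\nabla\log\pi|^4<\infty$. □

Let $\Pi_n$ be the posterior distribution. For $B\in\mathbb R^k$ put
$$\Psi_n(B,u)=n\Big[\Pi_n\{\sqrt n\,|D(\hat\psi_n+B/n,\theta)|\ge u\}-\Pi_n\{\sqrt n\,|D(\hat\psi_n,\theta)|\ge u\}\Big],$$
$$\Psi(B,u)=\tfrac12B'H(u)B-B'H(u)\{S\nabla\log\pi+m(u)\}.$$
Let $\hat\Psi_n$ be $\Psi$ computed with $(\hat\theta_n,J_n,L_n,g_n)$. The next lemma is the main tool. Its second inequality holds for *every* $B$, which is why competitors need no regularity.

**Lemma 3.** *There are functions $\gamma_\pm(u)=\min(u,1)^k\exp(-c_\pm u^2)$, with $c_\pm>0$, such that on $\mathcal E_n$, for all $u>0$,*
$$|\Psi_n(B,u)-\hat\Psi_n(B,u)|\le Cn^{-1/5}(1+|B|^2)\gamma_+(u)+C/n\quad\text{if }|B|\le2n^{1/4},\tag{2.4}$$
$$\Psi_n(B,u)\ge c\gamma_-(u)\min(|B|^2,n)-C(1+|g_n|^2)\gamma_+(u)-C/n\quad\text{for all }B.\tag{2.5}$$

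**Proof.** All coefficients are computed at $(\hat\theta_n,J_n,L_n)$. Put $\delta=n^{-1/2}$, $R=\log n$, $t=\delta B$ and $z=(\theta-\hat\theta_n)/\delta$. Let $M(t)$ be the posterior probability that $|D(\hat\psi_n+\delta t,\theta)|\ge\delta u$.

Relative to its value at zero, the posterior density of $z$ is at most $Cn^3e^{-c|z|^2}$. On $|z|\le R^2$, Taylor's formula gives it as
$$\exp\{-\tfrac12z'J_nz+\delta(g_n'z+\tfrac16L_n[z,z,z])+O^*(\delta^2)\},$$
and the gradient of the remainder is also $O^*(\delta^2)$. Hence the posterior mass of $|z|>cR$ is negligible for each $c>0$. The $\delta$-term is odd, so the normalising constant is the Gaussian one times $1+O^*(\delta^2)$.

For $|t|\le R$ and $|z|\le R^2$, change variables to
$$y=z-VA^{-1}\big\{\delta^{-1}D(\hat\psi_n+\delta t,\hat\theta_n+\delta z)-A(t-\dot\psi z)\big\}.$$
Then $\delta^{-1}D=A(t-\dot\psi y)$ exactly. Also $y=z-\delta w(t,z)+O^*(\delta^2)$, and the same bound holds for two derivatives of the remainder. So the map is a diffeomorphism onto a set containing $|y|\le R^2/2$, and there the density of $y$ is
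$$\phi(y)\big[1+\delta\{g_n'y+P(t,y)\}+\rho(t,y)\big],\qquad|\rho|+|\nabla\rho|=O^*(\delta^2).\tag{2.6}$$
Write $y=x+Vt$. The estimate hits precisely when $x\in\mathcal C_u$, and restricting to $|x|\le R^2/4$ causes a negligible error. We distinguish three ranges of $t$.

*The case $|t|\le1$.* Integrate (2.6) over $\mathcal C_u^*$. Gaussian integration by parts shows that the term $g_n'y$ contributes $-(Sg_n)'\nabla F_0(t)$ to the hit probability, times $\delta$. Up to a negligible error,
$$M(t)=1-F_0(t)-\delta F_1(t)+\delta(Sg_n)'\nabla F_0(t)+\varrho(t),\tag{2.7}$$
where $|\nabla\varrho|\le O^*(\delta^2)e^{Cu}\gamma(u)$ by (2.2). Since $F_0$ is even, Taylor's formula and Lemma 1 show that $\Psi_n-\hat\Psi_n$ is at most $O^*(\delta)(1+|B|^3)e^{Cu}\gamma(u)$ in absolute value, plus a negligible term. This proves (2.4).

From (2.7) and (2.3) we also get, up to a negligible term,
$$M(t)-M(0)\ge\gamma(u)\{ce^{-Cu}|t|^2-C\delta(1+|g_n|)e^{Cu}|t|\}.$$
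Completing the square with half of the quadratic term gives (2.5).

*The case $1<|t|\le R$.* The density (2.6) is $\phi(y)\{1+O^*(\delta)\}$. Compare hit probabilities if $u\le1$, and miss probabilities if $u>1$. By (2.2) at $t=0$ and (2.3), up to a negligible term,
$$M(t)-M(0)\ge\gamma(u)\{ce^{-Cu}-C\delta^{1/2}e^{Cu}\}.$$
Young's inequality gives $C\delta^{1/2}e^{Cu}\le\frac c2e^{-Cu}+C'\delta^2e^{C'u}$, and (2.5) follows.

*The case $|t|>R$.* If $u\le c_KR/2$, then by (C) a hit forces $|z|\ge cR$, so $1-M(t)$ is negligible. Meanwhile $1-M(0)\ge\frac12F_0(0)\ge ce^{-Cu}\gamma(u)$, up to a negligible term. If $u>c_KR/2$, both $M(0)$ and $\gamma_-(u)$ are negligible. In either case (2.5) holds. □

## 3. The best estimator sequences

For any $T$ write $B_n=n(T_n-\hat\psi_n)$. Let $|b|_G^2=b'Gb$, and define
$$b_\pi=S\nabla\log\pi+\bar m,\qquad\Lambda(\pi)=\int\pi\,|b_\pi|_G^2,\qquad\lambda_b=|b|_G^2-2b'G\bar m+2\operatorname{div}(S'Gb).\tag{3.1}$$
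For $b\in L^2_{\rm loc}$ the divergence is understood in the weak sense. Thus
$$\int\pi\lambda_b=\int\{\pi|b|_G^2-2b'G(S\nabla\pi+\pi\bar m)\}=\int\pi|b-b_\pi|_G^2-\Lambda(\pi).\tag{3.2}$$
Directly from (2.1),
$$\int_0^\infty\Psi(B,u)\,\frac{2\,du}u=|B-b_\pi|_G^2-|b_\pi|_G^2,\tag{3.3}$$
$$\int_0^\infty\Psi(B+m(u)-\bar m,u)\,\frac{2\,du}u=|B-b_\pi|_G^2-|b_\pi|_G^2-\Gamma.\tag{3.4}$$
When $B=b_\pi$, the argument in (3.4) minimises $\Psi(\cdot,u)$ for each $u$. This suggests the *tuned version* of $T$, which depends on $\varepsilon$:
$$T_{n,\varepsilon}=T_n+\{m(\hat\theta_n,\varepsilon\sqrt n)-\bar m(\hat\theta_n)\}/n.$$
The correction is omitted when the vector in braces is longer than $n^{1/4}$.

We first reduce the infinite sum. By (B) the ML risk is finite, and conditioning on the data gives
$$d_\varepsilon(\pi,T)=\sum_{n\ge1}n^{-1}\mathrm E_\pi\Psi_n(B_n,\varepsilon\sqrt n).$$
The posterior law of $\psi$ has no atoms. So by (C) each fixed term tends to zero with $\varepsilon$, uniformly over all estimators. We may therefore drop the first $N_\varepsilon$ terms, for some slowly growing $N_\varepsilon$. Since $|\Psi_n|\le n$, events with summable probabilities then contribute $o(1)$, and so do the $C/n$ terms of Lemma 3. Also
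$$\sum_{n:\ \varepsilon\sqrt n\notin[1/U,U]}n^{-1}\gamma_+(\varepsilon\sqrt n)\le C/U\qquad(U\ge1).$$
Put $f_n(u)=\mathrm E_\pi I_{\mathcal E_n}\Psi_n(B_n,u)$. By (2.5), $f_n\ge-C$, and uniformly over all estimators
$$d_\varepsilon(\pi,T)\ge\sum_{n:\ 1/U\le\varepsilon\sqrt n\le U}n^{-1}f_n(\varepsilon\sqrt n)-C/U-o(1).\tag{3.5}$$

**Theorem 1.** *Suppose that $(\theta,B_n)\to_d(\theta,B)$ under $\Pr_\pi$, that $\sum_n\Pr_\pi\{|B_n|>n^{1/4}\}<\infty$, and that the variables $|B_n|^2I\{|B_n|\le n^{1/4}\}$ are uniformly integrable. Put $b=\mathrm E(B\mid\theta)$ and $\Omega=\mathrm{Var}(B\mid\theta)$. Then*
$$\lim_{\varepsilon\to0}d_\varepsilon(\pi,T)=\int\pi\{\lambda_b+\operatorname{tr}(G\Omega)\}.\tag{3.6}$$
*For the tuned version of $T$ the limit is smaller by exactly $\int\pi\Gamma$.*

**Proof.** By the reduction above we may include the indicator of $|B_n|\le n^{1/4}$ in $f_n$. Then (2.4) and Lemmas 1 and 2 give $|f_n(u)|\le C\gamma_+(u)+C/n$. With uniform integrability they also give $f_n(u_n)\to\mathrm E\Psi(B,u)$ whenever $u_n\to u>0$. The sum $\sum n^{-1}f_n(\varepsilon\sqrt n)$ is a Riemann sum for the measure $2\,du/u$. By (3.3) its limit is $\mathrm E|B-b_\pi|_G^2-\Lambda(\pi)$, which equals (3.6) by (3.2).

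For the tuned version, use $|m(u)|\le Ce^{Cu}$ in the domination, and (3.4) in place of (3.3). □

For $b\in L^2_{\rm loc}$, choose functions $b_n\to b$ in $L^2_{\rm loc}$ whose supremum norms and Lipschitz constants are at most $\log n$. Define
$$T_n^b=\hat\psi_n+b_n(\hat\theta_n)/n.$$
By Lemma 2, $B_n\to b(\theta)$ in $L^2(\Pr_\pi)$ for every test prior. Hence $d_\varepsilon(\pi,T^b)\to\int\pi\lambda_b$. If $b$ is continuous, Theorem 1 shows that one may simply use $b_n=b$.

For arbitrary estimators we let $B_n$ take values in the one-point compactification $\bar{\mathbb R}^k$, and set $\Psi(\infty,u)=\infty$.

**Lemma 4.** *Let $N_j\to\infty$ in probability, independently of $\theta$ and the data, and let $u_j\to u>0$. Let $B^{(j)}$ be a statistic based on the first $N_j$ observations. If $(\theta,B^{(j)})\to_d(\theta,B)$ in $\Theta\times\bar{\mathbb R}^k$ under $\Pr_\pi$, then*
$$\liminf_j\mathrm E_\pi I_{\mathcal E_{N_j}}\Psi_{N_j}(B^{(j)},u_j)\ge\mathrm E\Psi(B,u).$$

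**Proof.** Take $\beta$ with $\Pr\{|B|=\beta\}=0$. Use (2.4) on $|B^{(j)}|\le\beta$ and (2.5) on its complement. By Lemma 2 the lower limit is at least
$$\mathrm E\Psi(B,u)I\{|B|\le\beta\}+c\gamma_-(u)\beta^2\Pr\{|B|>\beta\}-C\,\mathrm E(1+|\nabla\log\pi|^2)I\{|B|>\beta\}.$$
Let $\beta\to\infty$, noting that $\Psi\ge-C(1+|\nabla\log\pi|^2)\gamma_+(u)$. If $B$ is infinite with positive probability, the middle term diverges. Otherwise the first term tends to $\mathrm E\Psi(B,u)$ and the last to zero. □

**Theorem 2.** *Assume (A), (B) and (C).*

*(i) For every test prior and every estimator sequence, $\limsup_{\varepsilon\to0}d_\varepsilon(\pi,T)\ge-\Lambda(\pi)$. The bound is attained, as a limit, by $\hat\psi_n+I_{\mathcal E_n}b_\pi(\hat\theta_n)/n$.*

*(ii) Let $T$ be any sequence for which this upper limit is less than $+\infty$ for all test priors. Then there is one function $b\in L^2_{\rm loc}$ such that*
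$$\limsup_{\varepsilon\to0}d_\varepsilon(\pi,T)\ge\lim_{\varepsilon\to0}d_\varepsilon(\pi,T^b)=\int\pi\lambda_b\quad\text{for all test priors }\pi.$$

*(iii) If the estimators may depend on $\varepsilon$, then $\inf_Td_\varepsilon(\pi,T)\to-\Lambda(\pi)-\int\pi\Gamma$. This is attained by the tuned version of the rule in (i).*

**Proof.** Both attainment claims follow from Theorem 1 and Lemma 2.

For the lower bounds in (i) and (ii), take $\eta_j\to0$. Let $N_j$ have probabilities proportional to $1/n$ on $1\le n\le\eta_j^{-2}$. Draw $\theta$ from a fixed, positive and continuous density $\pi_*$ on $\Theta$. By tightness, $(\theta,B_{N_j})\to_d(\theta,B)$ in $\Theta\times\bar{\mathbb R}^k$ along a subsequence. For any test prior, $\pi/\pi_*$ is bounded and continuous. So this convergence also holds under $\Pr_\pi$, with *the same conditional law of $B$ given $\theta$*.

We may assume that $\limsup d_\varepsilon<\infty$. As $Q_\varepsilon$ is monotone in $\varepsilon$, the function $d_\varepsilon$ is then bounded on $(0,1]$, and
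$$\limsup_{\varepsilon\to0}d_\varepsilon\ge\liminf_j\frac1{\log(1/\eta_j)}\int_{\eta_j}^1d_\varepsilon\,\frac{d\varepsilon}\varepsilon.\tag{3.7}$$
Insert (3.5), and substitute $u=\varepsilon\sqrt n$ in the $n$th term. This is where we use that $B_n$ does not depend on $\varepsilon$. For $U^2\le n\le(\eta_jU)^{-2}$, the variable $u$ runs over all of $[1/U,U]$. The other $n$ that contribute have total weight $\sum1/n=O(1)$ for fixed $U$, and $f_n\ge-C$. So the right side of (3.7) is at least
$$\liminf_j\int_{1/U}^U\Big\{\frac1{2\log(1/\eta_j)}\sum_{U^2\le n\le(\eta_jU)^{-2}}\frac{f_n(u)}n\Big\}\frac{2\,du}u-\frac CU.$$
Up to a factor tending to one, the weights in braces give the law of $N_j$ conditioned on an event whose probability tends to one. Apply Lemma 4 and Fatou's lemma, let $U\to\infty$, and use (3.3). The result is
$$\limsup_{\varepsilon\to0}d_\varepsilon(\pi,T)\ge\mathrm E_\pi|B-b_\pi(\theta)|_G^2-\Lambda(\pi),\tag{3.8}$$
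which proves (i).

Under the hypothesis of (ii), (3.8) shows that $\mathrm E(|B|^2\mid\theta)$ is locally integrable. Thus $b=\mathrm E(B\mid\theta)$ lies in $L^2_{\rm loc}$, and it does not depend on $\pi$. By Jensen's inequality and (3.2), the right side of (3.8) is at least $\int\pi\lambda_b$.

For (iii), take any $\varepsilon_j\to0$ and any estimators depending on $j$. Fix $u$ and put $n_j=\lceil u^2/\varepsilon_j^2\rceil$. Every subsequence has a further subsequence to which Lemma 4 applies. Hence $\liminf_j f_{n_j}(\varepsilon_j\sqrt{n_j})\ge\mathrm E_\pi\min_B\Psi(B,u)$. Write the sum in (3.5) as an integral over $u$, apply Fatou's lemma and let $U\to\infty$. By (3.4) the resulting bound is $-\Lambda(\pi)-\int\pi\Gamma$. □

We can now describe every possible risk function. Call a locally integrable $r(\theta)$ *attainable* if some $T$ has $\limsup_\varepsilon d_\varepsilon(\pi,T)\le\int\pi r$ for all test priors.

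**Theorem 3.** *The following are equivalent:*

*(a) $r$ is attainable;*

*(b) $\int\pi r\ge-\Lambda(\pi)$ for all test priors;*

*(c) $r$ is attained by some $T^b$;*

*(d) $r-\Gamma$ is attainable by estimators that may depend on $\varepsilon$.*

*In particular the minimax deficiency is attained, and equals*
$$\min_T\,\sup_\pi\,\limsup_{\varepsilon\to0}d_\varepsilon(\pi,T)=-\inf_\pi\int\big|2S\nabla\sqrt\pi+\bar m\sqrt\pi\,\big|_G^2\,d\theta.\tag{3.9}$$

**Proof.** By Theorem 2, each of (a) and (d) implies (b). By Theorem 1, (c) implies (a) and (d). It remains to show that (b) implies (c).

Exhaust $\Theta$ by compact sets. Choose test priors $\pi_1,\pi_2,\ldots$ that are $C^1$-dense among those supported in each of these sets. By (3.2), $\int\pi\lambda_b$ is linear in $\pi$ and convex in $b$, and its infimum over $b$ is $-\Lambda(\pi)$. Hence the set
$$\Big\{y\in\mathbb R^j:\text{ for some }b\in L^2_{\rm loc},\ y_i\ge\textstyle\int\pi_i(\lambda_b-r)\text{ for all }i\le j\Big\}$$
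is convex and upward closed. It contains $(1/j,\ldots,1/j)$. Otherwise a separating hyperplane would give a mixture $\pi$ of $\pi_1,\ldots,\pi_j$ with $\int\pi(\lambda_b-r)\ge1/j$ for all $b$, contradicting (b).

So there are functions $b^{(j)}$ with $\int\pi_i(\lambda_{b^{(j)}}-r)\le1/j$ for $i\le j$. By (3.2) they are bounded in $L^2$ on each compact set, and a subsequence converges weakly to some $b$. Weak lower semicontinuity gives $\int\pi_i\lambda_b\le\int\pi_ir$ for every $i$. By density this extends to all test priors, proving (c).

Taking $r$ constant gives (3.9), since the integral there is $\Lambda(\pi)$. □

The infimum in (3.9) is a Rayleigh quotient, as in Levit's theory. To recognise optimal estimators we use the method of Blyth (1951). Call $T^b$ *admissible* if every sequence with $\limsup_\varepsilon d_\varepsilon(\pi,T)\le\int\pi\lambda_b$ for all test priors has equality for all of them.

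**Corollary.** *Let $\pi_0>0$ be a $C^2$ function, not necessarily integrable, and let $b=b_{\pi_0}$. Suppose there are test functions $\chi_j$, eventually equal to 1 on each compact set, with*
$$\int\pi_0\,|S\nabla\chi_j|_G^2/\chi_j\to0.\tag{3.10}$$
*Then $T^b$ is admissible. If $\lambda_b$ is constant, $T^b$ is minimax. If $\lambda_b-\Gamma$ is constant, its tuned version is minimax among estimators that may depend on $\varepsilon$.*

**Proof.** Put $\pi_j=\pi_0\chi_j$. The integral in (3.10) equals $\int\pi_j|b-b_{\pi_j}|_G^2$. Suppose $T$ is at least as good as $T^b$, and let $\tilde b$ be its function from Theorem 2(ii). By (3.2),
$$\int\pi_j|\tilde b-b_{\pi_j}|_G^2\le\int\pi_j|b-b_{\pi_j}|_G^2\to0.$$
On each compact set $b_{\pi_j}=b$ eventually, so $\tilde b=b$ almost everywhere. This proves admissibility.

After $\pi_j$ is normalised, (3.2) gives $-\Lambda(\pi_j)=\int\pi_j\lambda_b-o(1)$. The minimax claims follow from Theorem 2(i) and (iii). □

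**Remark.** Formula (3.6) also identifies the pointwise deficiencies of HF. Suppose that, for both estimators, $\Pr_\theta\{\sqrt n|D|\ge u\}$ has an expansion
$$p_0(\theta,u)+n^{-1}p_1(\theta,u)+O(n^{-1-\eta}),$$
uniformly in $u$ and locally uniformly in $\theta$, with common $p_0$ and with continuous $p_1=O(\min(u,1/u))$. Edgeworth expansions for balls have this form. As in HF, start the count at some $n_\varepsilon\to\infty$ with $\varepsilon^2n_\varepsilon\to0$; this does not affect Theorem 1. The expected difference is then a Riemann sum plus $o(1)$, and converges locally uniformly to a continuous function. Under the conditions of Theorem 1, that function must be $\lambda_b+\operatorname{tr}(G\Omega)$. □

## 4. Some applications

Below, $\chi$ is a test function on the line that equals 1 on $[-1,1]$.

### 4A. A scalar parameter of interest

Let $k=1$ and $D=\{a-\psi(\theta)\}/s(\theta)$, with $s$ smooth and positive. Put $v=J^{-1}\nabla\psi$, $\sigma^2=v'Jv$ and $\dot s=v'\nabla\log s/\sigma^2$. With $J^{ij}$ the entries of $J^{-1}$ and $\ddot\psi$ the Hessian of $\psi$, put
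$$\mu=\tfrac12\sum_{i,j}J^{ij}\Big(\ddot\psi_{ij}+\sum_lL_{ijl}v_l\Big),\qquad\kappa=L[v,v,v]+3v'\ddot\psi v.$$
By rescaling $u$ we may take $s=1$ at the point considered. Then $q=-\frac12z'\ddot\psi z-(t-\dot\psi z)z'\nabla\log s$.

Let $\varphi$ be the $N(0,\sigma^2)$ density of $y=\dot\psi Z$. Given $y$, the vector $Z$ is normal with mean $vy/\sigma^2$ and covariance $J^{-1}-vv'/\sigma^2$. Moreover
$$F_1(t)=\int_{t-u}^{t+u}\varphi(y)\,\mathrm E\big(\tfrac16L[Z,Z,Z]\mid y\big)\,dy+\Big[\varphi(y)\,\mathrm E(q\mid y)\Big]_{y=t-u}^{y=t+u}.$$
Differentiating at zero and dividing by $H=2u\varphi(u)/\sigma^2$ gives
$$m(u)=\mu-\frac\kappa{3\sigma^2}+\Big(\frac\kappa{6\sigma^4}-\dot s\Big)(u^2-\sigma^2).$$
Hence
$$G=\frac1{\sigma^2},\qquad\bar m=\mu-\frac\kappa{3\sigma^2},\qquad\Gamma=\frac1{18}\Big(\frac\kappa{\sigma^3}-6\sigma\dot s\Big)^2,\tag{4.1}$$
and $\lambda_b=(b^2-2b\bar m)/\sigma^2+2\operatorname{div}(bv/\sigma^2)$. Only $\Gamma$ depends on the scale $s$.

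In the standard Laplace expansion, the posterior mean of $\psi$ is $\hat\psi_n+(v'\nabla\log\pi+\mu)/n$. The posterior mode lies $\kappa/(2\sigma^2n)$ below it, and the posterior skewness is $\kappa/(\sigma^3\sqrt n)$. To order $1/n$, the best rule of Theorem 2(i) is therefore
$$\tfrac23\,(\text{posterior mode})+\tfrac13\,(\text{posterior mean}).$$
Under absolute error, knowing $\varepsilon$ saves a further $\kappa^2/(18\sigma^6)$ misses.

### 4B. The normal variance

Let the data be $N(\xi,\tau)$, with both parameters unknown. Consider $\psi=\tau^\rho$ under relative error, or $\psi=\log\tau$ under absolute error, which corresponds to $\rho=0$. Here $J=\operatorname{diag}(1/\tau,1/(2\tau^2))$, $L_{\xi\xi\tau}=\tau^{-2}$ and $L_{\tau\tau\tau}=2\tau^{-3}$. Formula (4.1) gives $\bar m=(\frac{10}3-\rho)\tau\psi'(\tau)$.

With $\pi_0=1/\tau$ we obtain $b=(\frac43-\rho)\tau\psi'(\tau)$, and $\lambda_b=-\frac12(\frac43-\rho)^2$ is constant. For $\chi_j=\chi(\xi/j)\chi(j^{-2}\log\tau)$, the integral in (3.10) is $O(1/j)$. Thus the estimator of $\psi$ obtained from
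$$\frac1{n-\frac43+\rho}\sum_{i=1}^n(X_i-\bar X_n)^2$$
is minimax and admissible among all estimator sequences.

This gives $n-\frac13$ for the variance and $n-\frac56$ for the standard deviation, which HF found to be best among denominators. On the log scale it gives $n-\frac43$. HF report $n-0.695$ there, but their formula (4.4) also yields $n-\frac43$, since the logarithm has $-h''(1)/h'(1)=1$ in their notation.

### 4C. The squared normal mean

In the same model, let $\xi>0$ and $\psi=\xi^2$. Then $\bar m=-\tau$. For $b=-a\tau$, with $a$ constant, we get $\lambda_b=(\frac14a^2+\frac12a)\tau/\xi^2$, which is HF's formula (4.1).

The weight $\pi_0=\xi/\tau^2$ gives $b=\tau$, and (3.10) holds with $\chi_j=\chi(j^{-2}\log\xi)\chi(j^{-1}\log\tau)$. So $\bar X_n^2+\hat\tau_n/n$ is admissible among all sequences.

### 4D. Exponential families and multinomial probabilities

Let $\theta=\psi\in\mathbb R^k$ be the mean in a regular natural exponential family with covariance $\Sigma(\theta)$. Use Mahalanobis error, $D=\Sigma(\theta)^{-1/2}(a-\theta)$. By Lemma 3 the coefficients depend on $D$ only through $|D|$, so we may choose linear coordinates with $\Sigma=I$ at the point considered.

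Let $\kappa$ now be the third cumulant array, and put $\omega_l=\sum_i\kappa_{iil}$, so that $\omega=\nabla\log\det\Sigma$. Then $L=2\kappa$ and $q=-\frac12\kappa[\,\cdot\,,z,t-z]$, whence
$$P(t,z)=-\tfrac16\kappa[z,z,z]+\tfrac12\kappa[z,z,t]+\omega'(z-\tfrac12t).$$
Let $p_k$ be the $\chi^2_k$ density. Integrating over the ball gives $H=2p_{k+2}(u^2)I$ and $m=\frac12\omega\{1-u^2/(k+2)\}$. The measure $H\,du/u$ is $I/k$ times the $\chi_k^2$ law for $u^2$. In general coordinates this yields
$$G=\frac{\Sigma^{-1}}k,\qquad\bar m=\frac{\Sigma\nabla\log\det\Sigma}{k+2},\qquad k\lambda_b=b'\Sigma^{-1}(b-2\bar m)+2\operatorname{div}b.\tag{4.2}$$
For $k=1$ and linear $b$, this is HF's formula (2.8).

Now take multinomial counts $Y_0,\ldots,Y_k$ with probabilities $\theta_0,\ldots,\theta_k$. Then $|D|^2$ is Pearson's distance $\sum(a_i-\theta_i)^2/\theta_i$, and $\det\Sigma=\prod\theta_i$. The weight $\pi_0=\prod\theta_i^{1/(k+2)}$ gives $b=2\bar m$, with components $2\{1-(k+1)\theta_i\}/(k+2)$. By (4.2),
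$$\lambda_b=-\frac{4(k+1)}{k+2}.$$
For $\chi_j=\prod_i\chi(j^{-1}\log\theta_i)$, the integral in (3.10) is at most $Cj^{-2}\sum_i\int\pi_0/\theta_i$, which tends to zero. Hence
$$\frac{Y_i+\beta}{n+(k+1)\beta},\qquad\beta=\frac2{k+2},\tag{4.3}$$
is minimax and admissible among all sequences. It makes $4(k+1)/(k+2)$ fewer misses than the relative frequencies, in the limit, under every test prior.

For $k=1$ the same holds under absolute error, by 4A. Then (4.3) is the estimator $(Y+\frac23)/(n+\frac43)$, with a saving of $\frac83$. HF proposed it but left the lattice difficulty unresolved. Their claim is thus true for averaged risks, and against all competitors. The least favourable prior is $\mathrm{Beta}(\frac43,\frac43)$, rather than the $\mathrm{Beta}(\frac23,\frac23)$ for which the estimator is the posterior mean.

If $\varepsilon$ is known, one can do better. Under absolute error, $\Gamma=\frac29(1-2\theta)^2/\{\theta(1-\theta)\}$. For $b=\beta(1-2\theta)$,
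$$\lambda_b-\Gamma=\Big(\beta^2-\tfrac23\beta-\tfrac29\Big)\frac{(1-2\theta)^2}{\theta(1-\theta)}-4\beta.$$
This is constant when $\beta=(1+\sqrt3)/3$, and the Corollary applies with $\pi_0=\{\theta(1-\theta)\}^{\beta-1/3}$. So the minimax saving rises from $\frac83$ to $\frac43(1+\sqrt3)\approx3.643$.

## 5. Loss functions for a fixed sample size

Lemma 3 also applies outside the counting problem. Let $W$ be a bounded, nondecreasing, right-continuous and nonconstant function on $[0,\infty)$. Put
$$\mathcal R_n(\pi,T)=\mathrm E_\pi W\big(\sqrt n\,|D(T_n,\theta)|\big),\qquad H_W=\int_0^\infty H(u)\,dW(u).$$

**Theorem 4.** *Let $T$ be any estimator sequence. Suppose that, for one choice of $W$ and $D$,*
$$\limsup_n\,n\{\mathcal R_n(\pi,T)-\mathcal R_n(\pi,\hat\psi)\}<\infty\quad\text{for all test priors.}$$
*Then every sequence of sample sizes tending to infinity has a subsequence with the following property. There are $b\in L^2_{\rm loc}$ and a locally integrable covariance matrix $\Omega(\theta)$ such that, along the subsequence,*
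$$\liminf n\{\mathcal R_n(\pi,T)-\mathcal R_n(\pi,T^b)\}\ge\tfrac12\int\pi\operatorname{tr}(H_W\Omega)\ge0,$$
*simultaneously for all test priors, all $W$, and all $D$ satisfying (C).*

**Proof.** As in Theorem 2, choose the subsequence so that $(\theta,B_n)\to_d(\theta,B)$ under every test prior, with one conditional law. This choice involves neither $W$ nor $D$. By Lemma 2,
$$n\{\mathcal R_n(\pi,T)-\mathcal R_n(\pi,\hat\psi)\}=\int f_n(u)\,dW(u)+O(1/n).$$
By Lemma 4 and Fatou's lemma, the lower limit is at least $\mathrm E_\pi\int\Psi(B,u)\,dW(u)$. Since $H_W$ is positive definite, the hypothesis makes $\mathrm E(|B|^2\mid\theta)$ locally integrable.

Put $b=\mathrm E(B\mid\theta)$ and $\Omega=\mathrm{Var}(B\mid\theta)$. For $T^b$, the proof of Theorem 1 and bounded convergence give the limit $\mathrm E_\pi\int\Psi(b,u)\,dW(u)$. Finally, $\mathrm E\{\Psi(B,u)\mid\theta\}-\Psi(b,u)=\frac12\operatorname{tr}\{H(u)\Omega\}$. □

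Along subsequences, then, any estimator that is not infinitely deficient is an adjusted ML estimator plus noise of order $1/n$. Removing the noise cannot increase the averaged risk to this order, for any of these losses.
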